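# Weighted orbital integrals on reductive Lie algebras: induced covers and exact growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be any connected reductive group over a local field of characteristic zero. We define the weighted orbital integral of every element of its Lie algebra as an integral over a finite cover of the induced orbit. We give a closed formula for the exponents in Arthur's regularisation. We prove that these integrals are tempered, and we determine their exact order of growth and their leading term at infinity. They agree with Arthur's limit for all continuous functions with an integrable decreasing radial majorant. For inner forms of general linear groups, Y.-D. Lu had obtained a direct definition, its temperedness with an unspecified exponent, and the comparison with Arthur's definition.

## 1. Introduction

### 1.1. Preface

Let $G$ be a connected reductive group over a local field $F$ of characteristic zero. Let $M$ be a Levi subgroup, $Q\supseteq M$ a parabolic subgroup, and $Y\in\mathfrak m(F)$. Write $X^g=\operatorname{Ad}(g^{-1})X$. When the centraliser $G_Y$ lies in $M$, the weighted orbital integral is

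$$J_M^Q(Y,f)=|D^{\mathfrak g}(Y)|^{1/2}\int_{G_Y(F)\backslash G(F)}f(Y^g)\,v_M^Q(g)\,dg .$$

For other $Y$, Arthur's definition [Ar88], transposed to the Lie algebra, is a limit over generic $A$ in the split centre of $\mathfrak m$:

$$\lim_{A\to0}\ \sum_{L\in\mathcal L^{M_Q}(M)}r_M^L(A,Y)\,J_L^Q(A+Y,f).\tag{1.1}$$

The factors $r_M^L$ depend on exponents $\rho(\alpha,\cdot)$, which are defined implicitly, by the existence of a limit.

Chaudouard [Ch17] replaced (1.1) by a single integral for nilpotent orbits of $\mathrm{GL}_n$. Lu [Lu25] extended this to all orbits of inner forms of general linear groups, and proved that the resulting distribution is tempered and equals (1.1). That construction uses three facts: centralisers are connected, rational and geometric conjugacy coincide, and every orbit is induced from an elliptic semisimple one. All three fail for general groups. We remove the restriction on $G$, and we replace temperedness by an exact estimate.

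### 1.2. Main results

Let $\mathfrak o$ be the $M(F)$-orbit of $Y$ and $\mathcal C$ its geometric orbit.

**Theorem 1.1** (Propositions 3.2–3.4). *The orbit $\operatorname{Ind}_M^G(\mathcal C)$ has a canonical finite equivariant cover $Z_0$, written $z\mapsto X_z$, with equivariant maps $\pi_P:Z_0\to P\backslash G$ for all $P\in\mathcal P(M)$. Each $z\in Z_0(F)$ carries an orthogonal family $(\mathcal Y_P(z))_P$, defined up to translation. Up to normalising constants, its edge lengths are logarithms of norms of explicit polynomial maps. If $\pi_P(z)=Pw_P$, then*

$$\mathcal Y_P(zg)=\mathcal Y_P(z)+H_P(w_P)-H_P(w_Pg).$$

*The orbit $\mathfrak o$ determines a finite union $\tilde{\mathfrak o}\subseteq Z_0(F)$ of $G(F)$-orbits and an invariant measure $\mu$ on it.*

Let $v_M^Q(z)$ be the weight of this family. We define

$$J_M^Q(\mathfrak o,f)=\int_{\tilde{\mathfrak o}}f(X_z)\,v_M^Q(z)\,d\mu(z).\tag{1.2}$$

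**Theorem 1.2** (Section 3.5). *Let $P\in\mathcal P(M)$, and let $X$ lie in the open $P$-orbit of $\mathcal C+\mathfrak n_P$. Let $h$ be the neutral element of an $\mathfrak{sl}_2$-triple for $X_{\rm nilp}$ in $\mathfrak g_{X_{\rm ss}}$. Then $h\in\mathfrak p$, and for every $\chi\in X^*(P)$,*

$$\sum_{\alpha\in\Sigma(P)}\rho(\alpha,\mathcal C)\,\langle\chi,\alpha^\vee\rangle=d\chi(h).$$

Here $\Sigma(P)$ is the set of indivisible roots of $P$. Applied to Levi subgroups of relative rank one, the formula gives each exponent separately.

The *asymptotic cone* $\operatorname{AC}(\mathfrak o)$ is the set of limits of sequences $t_i^{-2}Y_i$ with $Y_i\in\mathfrak o$ and $|t_i|\to\infty$. It consists of nilpotent elements. Let $2\delta(\mathfrak o)$ be the largest dimension of an $M$-orbit that meets it. Put

$$\delta=\delta(\mathfrak o)+\dim\mathfrak n_P,\qquad r=\dim a_M^{M_Q}.$$

Then $\delta\le\frac12\dim\operatorname{Ind}_M^G(\mathcal C)$, with equality if $Y$ is nilpotent. The inequality can be strict: for instance, $\delta(\mathfrak o)=0$ whenever $M$ is minimal.

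**Theorem 1.3** (Section 4).

1. *For large $R$,*
$$\int_{\|X_z\|\le R}v_M^Q\,d\mu\ \asymp\ \int_{\|X_z\|\le R}|v_M^Q|\,d\mu\ \asymp\ R^{\delta}(\log R)^r .$$
2. *Suppose $\delta>0$, and let $\varphi:[0,\infty)\to[0,\infty)$ be nonincreasing. The integral (1.2) converges absolutely for $f=\varphi(\|\cdot\|)$ if and only if*
$$\int_2^\infty\varphi(R)\,R^{\delta-1}(\log R)^r\,dR<\infty.\tag{1.3}$$
3. *The distribution $J_M^Q(\mathfrak o,\cdot)$ is tempered. There are constants $c_{\mathcal N}>0$ such that, for all $f\in\mathcal S(\mathfrak g(F))$,*
$$\lim_{|t|\to\infty}\frac{J_M^Q(\mathfrak o,f(t^{-2}\,\cdot))}{|t|^{2\delta}(\log|t|)^r}=\sum_{\mathcal N}c_{\mathcal N}\int_{\mathcal N}f .$$
*The sum runs over the nonempty set of $G(F)$-orbits of dimension $2\delta$ in the asymptotic cone of the image of $\tilde{\mathfrak o}$.*

If $\delta=0$, then $M=G$ and $\mathfrak o$ has finite measure. For $F=\mathbb R$ and $\delta>0$, the theorem identifies the unspecified integer $a_{\mathfrak o}$ of [Lu25]. The least integer $a$ for which $|J_M^Q(\mathfrak o,f)|\ll\sup_X(1+\|X\|)^a|f(X)|$ is $\delta+1$.

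**Theorem 1.4** (Section 5). *The limit (1.1) exists and equals (1.2) for every continuous $f$ bounded by a function $\varphi(\|\cdot\|)$ as in (1.3). In particular this holds on $\mathcal S(\mathfrak g(F))$.*

Several ingredients come from earlier work.

- Arthur proved on the group, for compactly supported functions, that his limit is a measure absolutely continuous on the induced class [Ar88, Theorem 5.2, Corollary 6.2]. The vectors $W_\alpha$ below are his renormalised extremal vectors.
- His formulas have been used to estimate archimedean unipotent integrals on general groups [MM20, Be26]. The recent evaluations in [Ch26] concern $\mathrm{GL}_n$.
- Proposition 3.2 extends the gluing in [Lu25, §5.4]. For nilpotent orbits, the independence of the cover from $P$ is known as part of birational induction [LMM21, Proposition 2.4.1].
- Ladny [La26, §5] constructs Arthur's limit for unipotent classes in characteristic prime to the order of the Weyl group. He proves an analogue of Lemma 3.1(2), and also uses a Chevalley involution to show that the exponents are symmetric.
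- For $F=\mathbb R$ and $r=0$, Theorem 1.3(3) goes back to Barbasch and Vogan [BV80]; see [Ha12, §2]. We borrow their use of Slodowy slices.

Positive characteristic is not treated here.

### 1.3. Plan of the article

Section 2 fixes notation. Section 3 constructs the cover, the weight and the measure, and computes the exponents. Section 4 proves the growth estimates. Section 5 compares (1.1) and (1.2).

## 2. Preliminaries

### 2.1. Notation

The absolute value on $F$ is the normalised one. A *norm* on a finite-dimensional $F$-vector space is a continuous function, positive away from $0$, with $\|tx\|=|t|\,\|x\|$. Any two norms are equivalent. The closed ball of radius $R$ is $B_R$.

We use Arthur's notation $\mathcal P(M)$, $\mathcal L(M)$, $A_M$, $a_M$. We fix a maximal compact subgroup $K$ in good position relative to $M$; it defines the maps $H_P:G(F)\to a_M$. Put $\mathfrak a=\operatorname{Lie}A_M$.

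Let $\Sigma$ be the set of indivisible roots of $A_M$ in $\mathfrak g$. For $\alpha\in\Sigma$, put $\mathfrak n_\alpha=\bigoplus_{j\ge1}\mathfrak g_{j\alpha}$. Let $M_\alpha$ be the Levi subgroup with Lie algebra $\mathfrak n_{-\alpha}\oplus\mathfrak m\oplus\mathfrak n_\alpha$, and put $P_\alpha=MN_\alpha$. The character $\chi_\alpha=\det(\operatorname{Ad}|\mathfrak n_\alpha)$ satisfies $\chi_{-\alpha}=\chi_\alpha^{-1}$. Let $\alpha^\flat$ be the positive multiple of $\alpha^\vee$ with $\langle\chi_\alpha,\alpha^\flat\rangle=1$. It spans the annihilator of $X^*(M_\alpha)$ in $a_M$.

We use the standard theory of $\mathfrak{sl}_2$-triples [CM93]. We also use that the $F$-points of a homogeneous space form finitely many rational orbits, all open. Finally, the invariant measure on an adjoint orbit is a Radon measure on the Lie algebra [Ra72].

### 2.2. Induced orbits

The following facts are in [LS79], [Bo81] and [Lu25, §2.2]. For $P\in\mathcal P(M)$, a unique $G$-orbit $\operatorname{Ind}_M^G(\mathcal C)$ meets $\mathcal C+\mathfrak n_P$ in a dense open subset $(\mathcal C+\mathfrak n_P)_{\rm reg}$. This orbit does not depend on $P$, and it has dimension $\dim\mathcal C+2\dim\mathfrak n_P$. The set $(\mathcal C+\mathfrak n_P)_{\rm reg}$ is a single $P$-orbit, and its elements satisfy $G_X^\circ\subseteq P$.

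Applying this to all orbits in $\overline{\mathcal C}$, we obtain

$$(\mathcal C+\mathfrak n_P)_{\rm reg}=\{X\in\overline{\mathcal C}+\mathfrak n_P:\ \dim X^G\ge\dim\mathcal C+2\dim\mathfrak n_P\}.\tag{2.1}$$

All of this also applies to $A+\mathcal C$, for $A\in\mathfrak a$.

### 2.3. Orthogonal families

Let $P,P'\in\mathcal P(M)$ be adjacent, and let $\alpha$ be the root in $\Sigma(P)\setminus\Sigma(P')$. A family $(\mathcal Y_P)$ in $a_M$ is *orthogonal* if $\mathcal Y_P-\mathcal Y_{P'}\in\mathbb R\alpha^\flat$ for all such pairs. We call the coefficient of $\alpha^\flat$ an *edge length*.

The *weight* $v_M^Q(\mathcal Y)$ is the number attached to the $(G,M)$-family $e^{\lambda(\mathcal Y_P)}$ in [Ar81, §6]. It is invariant under translation, and it is a homogeneous polynomial of degree $r$ in the edge lengths. If these are nonnegative, it is the volume of the convex hull of the $\mathcal Y_P$ with $P\subseteq Q$.

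The family $\frac12\sum_{\alpha\in\Sigma(P)}\alpha^\flat$ has all edge lengths equal to $1$. For families with nonnegative edge lengths, convex hulls add. Hence there is $c>0$ such that

$$\text{all edge lengths}\ \ge x>0\quad\Longrightarrow\quad v_M^Q(\mathcal Y)\ge c\,x^r.\tag{2.2}$$

## 3. A new definition of the weighted orbital integral

### 3.1. Computations in rank one

Put $q_\alpha(t)=\prod_{j\ge1}\det(jt+\operatorname{ad}Y\,|\,\mathfrak g_{j\alpha})$. Define Zariski open sets $U'\subseteq U\subseteq\mathfrak a$ as follows:

- $A\in U'$ if $q_\alpha(\alpha(A))\neq0$ for all $\alpha$;
- $A\in U$ if no $\alpha(A)$ is a *nonzero* root of $q_\alpha$.

Thus $0\in U$, and $U'$ is the nonempty set where $\operatorname{ad}(A+Y)$ is invertible on $\mathfrak g/\mathfrak m$. The limit (1.1) is taken over $U'(F)$.

Fix $\alpha$. Let $E_\alpha=\bigwedge^{\dim\mathfrak n_\alpha}\mathfrak m_\alpha$, and let $\phi_\alpha$ be a rational generator of the line $\det\mathfrak n_{-\alpha}$. The stabiliser of this line in $M_\alpha$ is $P_{-\alpha}$, which acts on it by $\chi_\alpha^{-1}$. Choose a norm on $E_\alpha(F)$ that is invariant under $K\cap M_\alpha(F)$ and has $\|\phi_\alpha\|=1$. The Iwasawa decomposition gives

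$$H_{P_{-\alpha}}(n)=\log\|n^{-1}\phi_\alpha\|\ \alpha^\flat\qquad(n\in N_\alpha(F)).\tag{3.1}$$

Let $Y'\in\mathcal C$, $V\in\mathfrak n_\alpha$ and $t=\alpha(A)$, with $q_\alpha(t)\ne0$. The equation

$$(A+Y')^n=A+Y'+V$$

has a unique solution $n=n(t,Y',V)\in N_\alpha$. It is found degree by degree, by inverting $jt+\operatorname{ad}Y'$ on $\mathfrak g_{j\alpha}$. So $n^{-1}\phi_\alpha$ is a polynomial in $(t,Y',V)$ divided by a power of $q_\alpha(t)$.

Let $\rho_\alpha$ be the order of its pole at $t=0$, as a function on $\mathcal C\times\mathfrak n_\alpha$. Taking $V=0$ shows that $\rho_\alpha\ge0$. If $q_\alpha(0)\neq0$, then $\rho_\alpha=0$. Put

$$W_\alpha(t,Y',V)=t^{\rho_\alpha}\,n(t,Y',V)^{-1}\phi_\alpha .$$

This is the restriction of a polynomial in $(Y',V)$ whose coefficients are rational in $t$ and regular at $\alpha(A)$ for all $A\in U$. We also write it $W_\alpha(A,X)$, where $X=A+Y'+V$.

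**Lemma 3.1.** *Let $A\in U$.*

1. *For $p\in P_\alpha$, we have $W_\alpha(A,X^p)=\chi_\alpha(p)^{-1}p^{-1}W_\alpha(A,X)$.*
2. *If $X$ lies in the open $P_\alpha$-orbit of $A+\mathcal C+\mathfrak n_\alpha$, then $W_\alpha(A,X)\ne0$. It is proportional to $u^{-1}\phi_\alpha$ for a unique point $P_{-\alpha}u$ of $P_{-\alpha}\backslash M_\alpha$.*
3. *For each $Y'\in\mathcal C$, the map $V\mapsto W_\alpha(\alpha(A),Y',V)$ is not constant.*

*Proof.* (1) Let $m$ be the Levi component of $p$. For $A\in U'$, replacing $X$ by $X^p$ replaces $n$ by $m^{-1}np$. This gives the identity over $U'$, and hence over $U$.

(2) Nonvanishing is clear if $\alpha(A)\neq0$. If $\alpha(A)=0$, the locus where $W_\alpha(A,\cdot)\neq0$ is open. It is nonempty by the choice of $\rho_\alpha$, and $P_\alpha$-stable by (1). So it contains the open orbit. The second assertion holds over $U'$, and the orbit of $[\phi_\alpha]$ in $\mathbb P(E_\alpha)$ is closed.

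(3) The identity $W_\alpha\wedge(X\cdot W_\alpha)=0$ holds over $U'$, hence over $U$. If the map were constant, its value would be a multiple of $\phi_\alpha$, as one sees at $V=0$. This value would be nonzero by (2). Every $V\in\mathfrak n_\alpha$ would then normalise $\mathfrak n_{-\alpha}$, which is false. ∎

### 3.2. The induced cover

For $P\in\mathcal P(M)$, put

$$Z_P=\{(A,X,Pg)\in U\times\mathfrak g\times P\backslash G:\ \operatorname{Ad}(g)X\in(A+\mathcal C+\mathfrak n_P)_{\rm reg}\}.$$

By (2.1), this is open in a bundle over $P\backslash G$ with fibre $U\times\mathcal C\times\mathfrak n_P$. So it is smooth and irreducible. The group $G$ acts on it on the right.

For $A\in U'$, the group $N_P$ acts simply transitively on $A+Y'+\mathfrak n_P$. Therefore

$$(A,Y',g)\longmapsto[A,Y',g]_P=(A,(A+Y')^g,Pg)$$

identifies $U'\times(\mathcal C\times^MG)$ with the part of $Z_P$ over $U'$.

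**Proposition 3.2.** *The maps $[A,Y',g]_P\mapsto[A,Y',g]_{P'}$ extend to isomorphisms $Z_P\to Z_{P'}$.*

*Proof.* It suffices to treat adjacent groups $P=P_\alpha N''$ and $P'=P_{-\alpha}N''$. Here $N''$ is the unipotent radical of a parabolic subgroup with Levi factor $M_\alpha$. For $(A,X,Pg)\in Z_P$, write

$$\operatorname{Ad}(g)X=A+Y'+V+V'',\qquad V\in\mathfrak n_\alpha,\quad V''\in\mathfrak n''.\tag{3.2}$$

The open $P$-orbit projects onto the open $P_\alpha$-orbit. So Lemma 3.1(2) applies to $A+Y'+V$ and gives a point $P_{-\alpha}u$. We send $(A,X,Pg)$ to $(A,X,P'ug)$.

Over $U'$, the element (3.2) equals $(A+Y')^{n''n}$ with $n''\in N''$ and $n=n(\alpha(A),Y',V)$, and we may take $u=n$. So the formula gives the required map over $U'$. By density it is independent of the representative $g$, and it defines a morphism on $Z_P$.

The closed condition $\operatorname{Ad}(ug)X\in A+\overline{\mathcal C}+\mathfrak n_{P'}$ holds over $U'$, hence everywhere. By (2.1), the image lies in $Z_{P'}$. Exchanging $P$ and $P'$ gives the inverse. ∎

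We identify all the $Z_P$ with one variety $Z$, and drop the index from $[A,Y',g]$. A point $z$ has components $A_z$, $X_z$, and $\pi_P(z)\in P\backslash G$ for every $P$. Since $Z$ is smooth, the points over $U'$ are dense in $Z(F)$.

The fibre $Z_0$ over $A=0$ is $P_X\backslash G$, for $X\in(\mathcal C+\mathfrak n_P)_{\rm reg}$. It covers the induced orbit with finite degree $[G_X:P_X]$.

### 3.3. Weights

Let $P,P'$ be adjacent as above, and let $z\in Z(F)$. Choose $k\in K$ with $\pi_P(z)=Pk$, and write $\operatorname{Ad}(k)X_z$ as in (3.2). Put

$$\ell_{P,P'}(z)=\log\|W_\alpha(\alpha(A_z),Y',V)\| .$$

By Lemma 3.1, this is a well-defined continuous real function on $Z(F)$.

If $A=A_z\in U'$, then $z=[A,Y',g]$ with $g=n''nk$, and (3.1) gives

$$H_{P'}(g)-H_P(g)=\big(\ell_{P,P'}(z)-\rho_\alpha\log|\alpha(A)|\big)\,\alpha^\flat.\tag{3.3}$$

A term $\rho_\alpha\log|\alpha(A)|$ is read as $0$ when $\rho_\alpha=0$. The left side does not change when $g$ is multiplied on the left by $M(F)$.

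Exchange $P$ and $P'$ in (3.3), and let $z$ tend to a point of $Z_0(F)$. We find $\rho_{-\alpha}=\rho_\alpha$ and $\ell_{P',P}=\ell_{P,P'}$.

Arthur's exponent is characterised by the existence of a nonzero limit of $|\alpha(A)|^{\rho(\alpha,\mathcal C)\lambda(\alpha^\vee)}e^{-\lambda(H_{P_\alpha}(n))}$, where $n=n(-\alpha(A),Y',V)\in N_{-\alpha}(F)$. By (3.1),

$$\rho(\alpha,\mathcal C)\,\alpha^\vee=\rho_\alpha\,\alpha^\flat .$$

Fix real constants $b_\alpha=b_{-\alpha}$. They absorb the various normalisations of (1.1), as explained in Section 5.1; our results hold for every choice. For $A\in U'(F)$, put

$$T_P(A)=\tfrac12\sum_{\alpha\in\Sigma(P)}\big(\rho_\alpha\log|\alpha(A)|+b_\alpha\big)\,\alpha^\flat .$$

**Proposition 3.3.** *For every $z\in Z(F)$ there is an orthogonal family $\mathcal Y(z)$, unique up to translation, with edge lengths $\ell_{P,P'}(z)+b_\alpha$. Up to translation, we have*

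$$\mathcal Y_P([A,Y',g])=T_P(A)-H_P(g),\tag{3.4}$$

$$\mathcal Y_P(zg)=\mathcal Y_P(z)+H_P(w_P)-H_P(w_Pg)\quad\text{if }\pi_P(z)=Pw_P.\tag{3.5}$$

*Proof.* Over $U'$, the family (3.4) has the stated edge lengths by (3.3), and it satisfies (3.5). Existence amounts to linear relations among the edge lengths. These relations, and (3.5), extend to $Z(F)$ by continuity. ∎

We put $v_M^Q(z)=v_M^Q(\mathcal Y(z))$.

### 3.4. Measures and the local weighted orbital integral

Give $\mathfrak o$ the measure $dY'$ equal to $|D^{\mathfrak m}(Y)|^{1/2}$ times the quotient measure on $M_Y(F)\backslash M(F)$. Normalise the Haar measure on $\mathfrak n_P(F)\simeq N_P(F)$ so that $dg=dm\,dn\,dk$ for $g=mnk$. For $A\in U(F)$, define a measure $\mu_A$ on $Z(F)$ by

$$\int\Phi\,d\mu_A=\int_K\int_{\mathfrak o}\int_{\mathfrak n_P(F)}\Phi\big(A,(A+Y'+V)^k,Pk\big)\,dV\,dY'\,dk.\tag{3.6}$$

For each $Y'$, the $V$ for which $A+Y'+V$ is not regular form a null set.

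**Proposition 3.4.** *The measure $\mu_A$ is $G(F)$-invariant and independent of $P$. For $A\in U'(F)$,*

$$\int\Phi\,d\mu_A=|D^{\mathfrak g}(A+Y)|^{1/2}\int_{M_Y(F)\backslash G(F)}\Phi([A,Y,g])\,dg.\tag{3.7}$$

*Proof.* For $A\in U'(F)$, the change of variables $(A+Y')^n=A+Y'+V$ has Jacobian

$$|\det(\operatorname{ad}(A+Y)|\mathfrak n_P)|=|D^{\mathfrak g}(A+Y)/D^{\mathfrak m}(Y)|^{1/2}.$$

This gives (3.7), and hence both assertions over $U'(F)$. For $\Phi\in C_c(Z(F))$, the integral (3.6) is continuous in $A$. So the assertions hold over $U(F)$. ∎

Put $\mu=\mu_0$, and let $\tilde{\mathfrak o}$ be its support. It is a finite union of orbits $z_iG(F)$. This proves Theorem 1.1.

**Definition 3.5.** The weighted orbital integral $J_M^Q(\mathfrak o,f)$ is the integral (1.2).

Write $\pi_P(z_i)=Pw_{P,i}$ and $C_{P,i}=\mathcal Y_P(z_i)+H_P(w_{P,i})$. With the quotient measures given by $\mu$, formula (3.5) turns the definition into

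$$J_M^Q(\mathfrak o,f)=\sum_i\int_{G_{z_i}(F)\backslash G(F)}f(X_{z_i}^{\,g})\ v_M^Q\big((C_{P,i}-H_P(w_{P,i}g))_P\big)\,dg .$$

For the groups of [Lu25] there is one term, and $G_{z_1}=G_{X_{z_1}}$. This is the shape of the formula given there.

Neither simplification holds in general. For $\mathrm{SL}_2$, $M$ a split torus and $Y=0$, there are $|F^\times/F^{\times2}|$ terms. For $\mathrm{Sp}_4$, $M=\mathrm{GL}_1\times\mathrm{Sp}_2$ and $Y=0$, the cover has degree two.

### 3.5. The exponents

*Proof of Theorem 1.2.* Put $\theta_P=\sum_{\alpha\in\Sigma(P)}\rho_\alpha\alpha^\flat$. Then $\theta_{\overline P}=-\theta_P$.

*Nilpotent case.* Here $U=\mathfrak a$, and $\mathbb G_m$ acts on $Z$ by $s\cdot(A,X,Pg)=(sA,sX,Pg)$. This action does not depend on $P$, because $s\cdot[A,Y',g]=[sA,sY',g]$. By (3.4) and continuity, we have, up to translation,

$$\mathcal Y_P(s^2\cdot z)=\mathcal Y_P(z)+\log|s|\ \theta_P.\tag{3.8}$$

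Let $z\in Z_0(F)$, and let $\gamma$ be the cocharacter of a rational $\mathfrak{sl}_2$-triple for $X_z$. The points $s^{-2}\cdot z\gamma(s)^{-1}$ all lie in the finite fibre over $X_z$. Since $\mathbb G_m$ is connected, $z\gamma(s)^{-1}=s^2\cdot z$. Hence $w_P\gamma w_P^{-1}$ takes values in $P$, where $\pi_P(z)=Pw_P$.

Regular elements of $\mathcal C+\mathfrak n_P$ are $P$-conjugate. Two neutral elements for $X$ are conjugate under $G_X^\circ\subseteq P$. So $h\in\mathfrak p$ for every choice of $X$ and $h$. Moreover, the vector $\eta_P\in a_M$ defined by $\langle\chi,\eta_P\rangle=d\chi(h)$ depends only on $\mathcal C$ and $P$.

By (3.5),

$$\mathcal Y_P(z\gamma(s)^{-1})=\mathcal Y_P(z)+\log|s|\,\eta_P.$$

Comparing with (3.8), we see that $\eta_P-\theta_P$ is independent of $P$.

Take a Chevalley involution of $G_{\overline F}$ that inverts a maximal torus of $M$. It exchanges $P$ and $\overline P$, and it inverts the characters of $M$. It also preserves $\mathcal C$. Indeed, a nilpotent orbit is determined by its neutral elements, and each of these is conjugate to its negative. Hence $\eta_{\overline P}=-\eta_P$, and therefore $\eta_P=\theta_P$.

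*General case.* Let $Y=\sigma+e$ be the Jordan decomposition. The group $G_\sigma$ is connected and reductive, with Levi subgroup $M_\sigma$. We mark with $\sigma$ the objects attached to $(G_\sigma,M_\sigma,e)$. Let $\operatorname{pr}:a_{M_\sigma}\to a_M$ be the natural projection.

Choose $V\in\mathfrak n_{P_\sigma}(F)$ with $e+V$ regular for $G_\sigma$. Then $Y+V$ is regular for $G$ by (2.1), since $G_{Y+V}=(G_\sigma)_{e+V}$. Taking $X=Y+V$, we get $h\in\mathfrak p_\sigma$ and $\eta_P=\operatorname{pr}\eta^\sigma_{P_\sigma}$.

Let $A=sA_0$, where no root vanishes on $A_0\in\mathfrak a(F)$ and $s\to0$. Solve $(A+e)^{n}=A+e+V$ with $n\in N_{P_\sigma}(F)$. The points $[A,Y,n]$ converge in $Z(F)$, and the points $[A,e,n]$ converge in $Z^\sigma(F)$. So the two families (3.4) have bounded edge lengths.

The Iwasawa decomposition of $G_\sigma$ shows that $H_{P'}-\operatorname{pr}H_{P'_\sigma}$ is bounded on $G_\sigma(F)$, for each $P'\in\mathcal P(M)$. Comparing coefficients of $\log|s|$, we find that $\theta_{P'}-\operatorname{pr}\theta^\sigma_{P'_\sigma}$ is independent of $P'$. It changes sign when $P'$ is replaced by its opposite, so it vanishes:

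$$\theta_P=\operatorname{pr}\theta^\sigma_{P_\sigma}.\tag{3.9}$$

By the nilpotent case, the right side is $\operatorname{pr}\eta^\sigma_{P_\sigma}=\eta_P$. ∎

Applied to $(M_\alpha,P_\alpha)$, the theorem reads

$$\rho_\alpha=\operatorname{tr}(\operatorname{ad}h\,|\,\mathfrak n_\alpha).$$

For example, let $M=\mathrm{GL}_a\times\mathrm{GL}_b\subset\mathrm{GL}_{a+b}$, and let $Y$ be nilpotent with Jordan types $(a_i)$ and $(b_i)$, both in decreasing order. The induced orbit has type $(a_i+b_i)$. The subspace fixed by $P_\alpha$ is spanned by the $a_i$ highest weight vectors of the $i$-th Jordan block, for all $i$. We obtain $\rho(\alpha,\mathcal C)=\sum_ia_ib_i$.

## 4. The weighted orbital integral as a tempered distribution

### 4.1. Small values of polynomials

The following lemma is classical.

**Lemma 4.1.** *Let $d\ge1$ and $0<\epsilon<1/d$. For nonzero polynomial maps $p:F^n\to F^{n'}$ of degree at most $d$, and $R\ge1$,*

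$$\int_{B_R}\|p(x)\|^{-\epsilon}dx\ll R^{n}\Big(\sup_{B_R}\|p\|\Big)^{-\epsilon},$$

*uniformly in $p$ and $R$.*

*Proof.* After rescaling, it suffices to treat scalar $p$ on the unit cube, and to bound the integral by $C\|p\|^{-\epsilon}$. Here $\|p\|$ is the largest absolute value of a coefficient.

For $n=1$, write $p=c\prod(x-a_i)$ over $\overline F$. Then $\|p\|\ll|c|\prod\max(1,|a_i|)$. The integral of $(|x-a|/\max(1,|a|))^{-d\epsilon}$ over $|x|\le1$ is bounded uniformly in $a\in\overline F$. Hölder's inequality gives the claim.

For $n>1$, integrate in the first variable. Then apply induction to the coefficient polynomial that contains the largest coefficient. ∎

### 4.2. Transverse measures

Sections 4.2 and 4.3 are written for $G$, and will also be applied to $M$.

Let $e\in\mathfrak g(F)$ be nilpotent, with orbit of dimension $d_e$. Choose a rational triple $(e,h,e^-)$ with cocharacter $\gamma$. Let $S=e+\mathfrak g_{e^-}(F)$ be the Slodowy slice.

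The maps $\kappa(u)=u^2\operatorname{Ad}(\gamma(u))^{-1}$ preserve $S$ and fix $e$. Their weights on $\mathfrak g_{e^-}$ are at least $2$, and have sum $2\dim\mathfrak g-d_e$. The map

$$\Psi:G(F)\times S\to\mathfrak g(F),\qquad(g,s)\mapsto s^g,$$

is a submersion. Every nilpotent $x\in S\setminus\{e\}$ has $d_x>d_e$, because its geometric orbit meets the slice transversally and contains the curve $\kappa(u)x$.

Fix Haar measures. Integration along the fibres of $\Psi$ is a surjection $\Psi_!$ from $C_c(G(F)\times S)$ onto the $C_c$-functions on the open image of $\Psi$. For an invariant positive Radon measure $\nu$ on $\mathfrak g(F)$, the functional $\nu\circ\Psi_!$ is $G(F)$-invariant. So there is a Radon measure $\nu_S$ on $S$ with

$$\int\Phi\cdot\Psi_!\psi\ d\nu=\int_S\int_{G(F)}\psi(g,s)\,\Phi(s^g)\,dg\,d\nu_S(s)\tag{4.1}$$

for Borel $\Phi\ge0$. Compare [Ha12, §2].

Let $\nu^t$ be the image of $\nu$ under $X\mapsto t^{-2}X$. We have $\Psi(g,\kappa(u)s)=u^2\Psi(\gamma(u)g,s)$. Comparing the Jacobians of $u^2$ on $\mathfrak g$ and of $\kappa(u)$ on $S$, we get, for Borel $\mathcal D'\subseteq S$,

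$$\nu^t_S(\kappa(u)^{-1}\mathcal D')=|u|^{d_e}\,\nu_S^{t/u}(\mathcal D').\tag{4.2}$$

Let $\mathcal D\subset S$ be the unit cube centred at $e$, in a basis of eigenvectors of $\gamma$.

### 4.3. Growth of an orbit

The next proposition is the main estimate.

**Proposition 4.2.** *Let $\mathfrak o$ be a $G(F)$-orbit with invariant measure $\nu$. Then $\nu(B_R)\asymp R^{\delta(\mathfrak o)}$ for large $R$.*

*Moreover, let $E$ be a rational representation of $G$, and let $\epsilon\ge0$. There are $C$ and $R_0$ such that, for every equivariant map $\xi:\mathfrak o\to E(F)\setminus\{0\}$ and every $R\ge1$,*

$$\int_{B_R}\|\xi\|^{-\epsilon}d\nu\le C\,R^{\delta(\mathfrak o)}\int_{B_{R_0}}\|\xi\|^{-\epsilon}d\nu .$$

*Proof.* Put $\Phi^t(X)=\|\xi(t^2X)\|^{-\epsilon}$ on $t^{-2}\mathfrak o$, and

$$I(\Omega,t)=\int_\Omega\Phi^t\,d\nu^t,\qquad I_S(\mathcal D',t)=\int_{\mathcal D'}\Phi^t\,d\nu_S^t .$$

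Implied constants below do not depend on $\xi$, $t$, $u$ or $n$.

*Step 1: passing to a slice.* We have $\Phi^t(s^g)\asymp\Phi^t(s)$ for $g$ in a compact set. So (4.1) gives two comparisons:

- (a) if $\mathcal D'\subset S$ is compact and $\Omega$ is a neighbourhood of it in $\mathfrak g(F)$, then $I_S(\mathcal D',t)\ll I(\Omega,t)$;
- (b) some neighbourhood $\Omega$ of $e$ in $\mathfrak g(F)$ satisfies $I(\Omega,t)\ll I_S(\mathcal D,t)$.

*Step 2: contraction.* Let $s\in\mathcal D$, and let $y\in E(F)$ satisfy $s\cdot y=0$. We claim that $\|\gamma(u)y\|\gg\|y\|$ for $|u|\ge1$.

Decompose $y=\sum y_i$ and $s=e+\sum_{j\ge0}s_{-j}$ by weights of $\gamma$. Then

$$e\cdot y_i=-\sum_{j\geq0}s_{-j}\cdot y_{i+2+j}.$$

For $i<0$, the operator $e$ is injective on the weight space $E_i$. Descending induction on $i$ gives $\|y\|\ll\max_{i\ge0}\|y_i\|$. This proves the claim.

The vector $\xi(X)$ is fixed by $G_X(F)$, so it is killed by $X$. Also

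$$\xi(t^2\kappa(u)^{-1}s)=\gamma(u)\,\xi((t/u)^2s).$$

Together with the claim and (4.2), this gives, for $\mathcal D'\subseteq\mathcal D$ and $|u|\ge1$,

$$I_S(\kappa(u)^{-1}\mathcal D',t)\ll|u|^{d_e}I_S(\mathcal D',t/u).$$

Fix $\tau\in F$ with $|\tau|>1$. Let $\mathcal D^*$ be the closure of $\mathcal D\setminus\kappa(\tau)^{-1}\mathcal D$. It is compact and does not contain $e$. The cube $\mathcal D$ is covered by $\kappa(\tau^n)^{-1}\mathcal D$ and the sets $\kappa(\tau^j)^{-1}\mathcal D^*$ with $0\le j<n$. Hence

$$I_S(\mathcal D,\tau^n)\ll|\tau|^{nd_e}I_S(\mathcal D,1)+\sum_{j=0}^{n-1}|\tau|^{jd_e}I_S(\mathcal D^*,\tau^{n-j}).\tag{4.3}$$

*Step 3: induction.* Call a point of $\mathfrak g(F)$ *good* if it has a neighbourhood $\Omega$ such that, for some $R_0$ and all $n\ge0$,

$$I(\Omega,\tau^n)\ll|\tau|^{2n\delta(\mathfrak o)}\int_{B_{R_0}}\|\xi\|^{-\epsilon}d\nu .$$

A point outside $\operatorname{AC}(\mathfrak o)$ is good, since it has a bounded neighbourhood that misses $\tau^{-2n}\mathfrak o$ for large $n$. We show that each $e\in\operatorname{AC}(\mathfrak o)$ is good, by descending induction on $d_e$.

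If $d_e=2\delta(\mathfrak o)$, then $\mathcal D^*$ misses $\operatorname{AC}(\mathfrak o)$. So only terms with $n-j$ bounded survive in (4.3). By (a) and (b), $e$ is good.

If $d_e<2\delta(\mathfrak o)$, every point of $\mathcal D^*$ is good by induction. By compactness and (a), the right side of (4.3) is bounded by a constant times

$$\sum_{j=0}^{n}|\tau|^{jd_e+2(n-j)\delta(\mathfrak o)}\int_{B_{R_0}}\|\xi\|^{-\epsilon}d\nu\ \ll\ |\tau|^{2n\delta(\mathfrak o)}\int_{B_{R_0}}\|\xi\|^{-\epsilon}d\nu .$$

By (b), $e$ is good.

Covering $B_1$ by finitely many such neighbourhoods proves the stated inequality. The case $\epsilon=0$ gives the upper bound for $\nu(B_R)$.

*Step 4: the lower bound.* Take $e\in\operatorname{AC}(\mathfrak o)$ with $d_e=2\delta(\mathfrak o)$. The image of $\Psi$ is open, contains $e$, and is stable under multiplication by squares. So it meets $\mathfrak o$, and $\nu_S\neq0$. By (a) with $\epsilon=0$, and (4.2), there is $C'$ with

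$$\nu(B_{C'|t|^2})\gg\nu_S^t(\mathcal D)=|t|^{d_e}\,\nu_S(\kappa(t)\mathcal D).$$

The last factor tends to $\nu_S(S)>0$ as $|t|\to\infty$. ∎

**Lemma 4.3.** *In Proposition 4.2, let $\xi$ be the restriction to $\mathfrak o$ of a polynomial map $\mathfrak g\to E$. Suppose that this map varies in a compact set of polynomial maps of degree at most $d$, all equivariant and nonzero on $\mathfrak o$. If $0<\epsilon<1/d$, then $\int_{B_{R_0}}\|\xi\|^{-\epsilon}d\nu$ is bounded.*

*Proof.* Let $\sigma+e\in\mathfrak o$ be a Jordan decomposition. Write $\nu$ as an integral of $(\sigma+x)^g$, with $g\in G_\sigma(F)\backslash G(F)$ and $x$ in the $G_\sigma(F)$-orbit of $e$.

In a faithful representation, the semisimple part of an element of $\mathfrak o$ is a fixed polynomial in that element. So $\sigma^g$ is bounded when $(\sigma+x)^g\in B_{R_0}$. The orbit of $\sigma$ is closed, so $g$ may be confined to a compact subset of $G(F)$. Then $x$ is bounded as well.

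Let $\mathfrak u$ be the sum of the weight spaces of weight at least $2$ in $\mathfrak g_\sigma$, for a triple containing $e$. Rao's formula [Ra72, Theorem 1] writes the measure on the orbit of $e$ as an integral of $x^k$. Here $k$ runs over a compact group, and $x$ runs over an open subset of $\mathfrak u(F)$, with a density that is continuous on $\mathfrak u(F)$. By equivariance, our integral is at most a constant times

$$\int_{\mathfrak u(F)\cap B_{R_1}}\|\xi(\sigma+x)\|^{-\epsilon}dx$$

for some fixed $R_1\ge\max(1,\|e\|)$. By compactness, $\|\xi(\sigma+e)\|$ is bounded below. Lemma 4.1 finishes the proof. ∎

### 4.4. Edge lengths

We return to the $M(F)$-orbit $\mathfrak o$. Put $Z(R)=\{z\in Z(F):\|X_z\|\le R\}$.

**Proposition 4.4.** *There is $\epsilon>0$ such that the following estimates hold for all adjacent $P,P'$, uniformly for $R\geq2$ and $A$ in a compact subset of $U(F)$:*

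$$\mu_A(Z(R))\ll R^\delta,\qquad\int_{Z(R)}e^{-\epsilon\,\ell_{P,P'}}\,d\mu_A\ll R^{\delta-\epsilon}.$$

*On the part of $Z(R)$ over $A$, we have $\ell_{P,P'}\le C\log R$. Finally, $\mu(Z(R))\gg R^\delta$ for large $R$.*

*Proof.* Use (3.6) for $P$, with the coordinates $(Y',V,V'')$ of (3.2). Up to changing $R$ by a constant factor, $Z(R)$ is the set where these coordinates have norm at most $R$. So the two volume estimates follow from Proposition 4.2 for $M$. The upper bound for $\ell_{P,P'}$ holds because $W_\alpha$ is polynomial in $(Y',V)$.

Let $d$ bound the degree of $W_\alpha$ in $(Y',V)$, and take $\epsilon<1/d$. Let $E$ be the space of polynomial maps $\mathfrak n_\alpha\to E_\alpha$ of degree at most $d$ with no constant term. Let $M$ act on it by $(m\cdot p)(V)=\chi_\alpha(m)\,m\,p(V^m)$. Define $\xi_A(Y')\in E$ by

$$\xi_A(Y')(V)=W_\alpha(\alpha(A),Y',V)-W_\alpha(\alpha(A),Y',0).$$

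The map $\xi_A$ is polynomial in $Y'$ and continuous in $A$. It is equivariant by Lemma 3.1(1), and nowhere zero on $\mathfrak o$ by Lemma 3.1(3).

Since $\xi_A(Y')$ has no constant term,

$$\sup_{V\in B_R}\|W_\alpha(\alpha(A),Y',V)\|\gg\sup_{V\in B_R}\|\xi_A(Y')(V)\|\gg R\,\|\xi_A(Y')\| .$$

Integrate in $V$ by Lemma 4.1, and in $V''$ trivially. This gives

$$\int_{Z(R)}e^{-\epsilon\,\ell_{P,P'}}d\mu_A\ll R^{\dim\mathfrak n_P-\epsilon}\int_{\mathfrak o\cap B_{CR}}\|\xi_A(Y')\|^{-\epsilon}\,dY' .$$

By Proposition 4.2 and Lemma 4.3, applied to $M$, the last integral is $\ll R^{\delta(\mathfrak o)}$. ∎

For $j\ge0$, we have $|\ell_{P,P'}|^j\ll(\log R)^j+e^{-\epsilon\ell_{P,P'}}$ on $Z(R)$. Therefore, with the same uniformity,

$$\int_{Z(R)}|\ell_{P,P'}|^j\,d\mu_A\ll R^\delta(\log R)^j,\qquad\int_{Z(R)}|v_M^Q|^j\,d\mu_A\ll R^\delta(\log R)^{jr}.\tag{4.4}$$

### 4.5. Convergence

*Proof of Theorem 1.3(1) and (2).* The upper bound in (1) is (4.4).

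Let $\mathcal E_R\subseteq Z(R)$ be the set where some $\ell_{P,P'}$ is at most $\frac12\log R$. Proposition 4.4 and Chebyshev's inequality give $\mu(\mathcal E_R)\ll R^{\delta-\epsilon/2}$. By Cauchy–Schwarz and (4.4),

$$\int_{\mathcal E_R}\big((\log R)^r+|v_M^Q|\big)\,d\mu=o\big(R^\delta(\log R)^r\big).\tag{4.5}$$

By (2.2), for large $R$,

$$v_M^Q\gg(\log R)^r\quad\text{on }Z(R)\setminus\mathcal E_R.\tag{4.6}$$

Since $\mu(Z(R))\gg R^\delta$, this proves (1).

Suppose $\delta>0$. Let $\omega$ be the measure $R^{\delta-1}(\log R)^r\,dR$ on $[2,\infty)$, plus a unit mass at $0$. The level sets $\{\varphi>y\}$ of a nonincreasing function are intervals starting at $0$. Integrating (4.4) over $y$ gives

$$\int\varphi(\|X_z\|)\,|v_M^Q(z)|\,d\mu_A(z)\ll\int\varphi\,d\omega,\tag{4.7}$$

uniformly in $\varphi$ and locally uniformly in $A$. In the same way, the lower bound in (1) gives

$$\int\varphi\,d\omega\ll\varphi(0)+\int\varphi(\|X_z\|)\,|v_M^Q(z)|\,d\mu(z).$$

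This proves (2). ∎

In particular, for every $\epsilon>0$,

$$|J_M^Q(\mathfrak o,f)|\ll\sup_X\ |f(X)|\,(1+\|X\|)^{\delta}\,\big(\log(2+\|X\|)\big)^{r+1+\epsilon}.$$

So $J_M^Q(\mathfrak o,\cdot)$ is tempered.

No bound by $\sup|f(X)|(1+\|X\|)^\delta$ holds when $\delta>0$. Such a bound would force the signed measure $J_M^Q(\mathfrak o,\cdot)$ to have variation $o(R^\delta)$ on $B_R$, contrary to (1).

### 4.6. The leading term

*Proof of Theorem 1.3(3).* Let $\nu$ be the image of $\mu$ in $\mathfrak g(F)$. It is a finite sum of orbital measures, and $\nu(B_R)\asymp R^\delta$. By Proposition 4.2 for $G$, the largest orbits in the asymptotic cone of the image of $\tilde{\mathfrak o}$ have dimension $2\delta$.

The image of $v_M^Q\mu$ is $\bar v\,\nu$. Here $\bar v$ is an average of $v_M^Q$ over the finite fibres, with $G(F)$-invariant coefficients. Let $m^t$ be the signed measure

$$m^t(f)=|t|^{-2\delta}(\log|t|)^{-r}J_M^Q(\mathfrak o,f(t^{-2}\,\cdot)).$$

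By (4.4), its variation on $B_R$ is $\ll R^\delta(\log R)^r$ for $R\ge2$, uniformly for large $|t|$. So it suffices to identify the limit points of $m^t$ as functionals on $C_c(\mathfrak g(F))$.

Take a sequence along which $m^t\to m^\infty$ and $|t|^{-2\delta}\nu^t\to\nu^\infty$. The measure $\nu^\infty$ is invariant and supported on the asymptotic cone. By Cauchy–Schwarz and (4.4), $|m^\infty(f)|\ll\nu^\infty(|f|^2)^{1/2}$ for $f$ supported in a fixed compact set. So $m^\infty$ is absolutely continuous with respect to $\nu^\infty$. By (4.5) and (4.6), $m^\infty\ge c\,\nu^\infty$ for some $c>0$.

Let $e$ lie in the asymptotic cone, with slice $S$. By (4.2), for fixed $u$ and large $|t|$,

$$|t|^{-2\delta}\nu_S^t(\kappa(u)^{-1}\mathcal D)\ll|u|^{d_e-2\delta},$$

with a constant independent of $u$.

Suppose $d_e<2\delta$. Letting $|u|\to\infty$ shows that $\nu_S^\infty(\{e\})=0$. The orbit of $e$ meets $S$ only in $e$, so it is null for $\nu^\infty$, and hence for $m^\infty$.

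Suppose $d_e=2\delta$. Then $\nu_S(\kappa(t)\mathcal D)=|t|^{-2\delta}\nu_S^t(\mathcal D)$ is bounded, so $\nu_S$ is finite. It is nonzero by Step 4 above. Formulas (4.1) and (4.2) give

$$m^t(\Psi_!\psi)=\int_S\int_{G(F)}\psi(g,\kappa(t)^{-1}s)\ \frac{\bar v\big(s^{\gamma(t)^{-1}g}\big)}{(\log|t|)^r}\ dg\,d\nu_S(s).$$

Fix $w\in G(F)$. The Bruhat decomposition relative to $P$ and to the parabolic subgroup defined by $\gamma^{-1}$ shows that

$$H_P(w\gamma(t)^{-1}g)=\log|t|\,\zeta+O(1)\qquad(|t|\to\infty),$$

with $\zeta\in a_M$ independent of $g$. By (3.5) and the homogeneity of the weight, the fraction in the integral therefore tends to a limit $c(s)$ independent of $g$.

By (4.4) with $j=2$, the integrands are bounded in $L^2$, on a fixed set of finite measure. Vitali's theorem gives

$$m^\infty(\Psi_!\psi)=\int_Sc\,d\nu_S\cdot\int_{G(F)}\psi(g,e)\,dg .$$

The transverse measure of the orbit $\mathcal N$ of $e$ is a point mass at $e$. So on the image of $\Psi$, the measure $m^\infty$ is a multiple $c_{\mathcal N}$ of the invariant measure of $\mathcal N$. This multiple does not depend on the sequence.

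The same computation with $\bar v=1$ and $r=0$ shows that $\nu^\infty(\mathcal N)>0$. Hence $c_{\mathcal N}>0$. There are finitely many nilpotent orbits, so $m^\infty$ is determined. ∎

## 5. Comparison of the definitions

### 5.1. Arthur's normalisation

Let $r_M^L(A,Y)$ be the numbers attached to the $(G,M)$-family $e^{\lambda(T_P(A))}$. For $b_\alpha=0$, they are the factors of the direct limit in [Lu25, §5.4].

Arthur's own definition [Ar88, §5] passes to the centraliser of $\sigma=Y_{\rm ss}$. On the Lie algebra, it uses the family

$$\tfrac12\sum_{\beta\in\Sigma(P_\sigma)}\rho^\sigma_\beta\log|\beta(A)|\ \operatorname{pr}(\beta^\flat).$$

Each $\beta$ restricts on $A_M$ to $j_\beta\alpha$, for some $\alpha\in\Sigma$ and some integer $j_\beta\ge1$. Then $\operatorname{pr}(\beta^\flat)\in\mathbb R\alpha^\flat$, because the characters of $M_\alpha$ vanish on it.

Subtracting the identities (3.9) for two adjacent groups gives

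$$\rho_\alpha\alpha^\flat=\sum_{\beta}\rho_\beta^\sigma\operatorname{pr}(\beta^\flat),$$

where $\beta$ runs over the indivisible roots lying over positive multiples of $\alpha$. So Arthur's family is $T_P(A)$ for the constants

$$b_\alpha\alpha^\flat=\sum_\beta\rho^\sigma_\beta\log|j_\beta|\ \operatorname{pr}(\beta^\flat).$$

For the groups of [Lu25], every $j_\beta$ equals $1$, and the two normalisations coincide. The proof below covers any choice of the $b_\alpha$.

### 5.2. Comparison

*Proof of Theorem 1.4.* If $M=G$, the assertion follows from dominated convergence. So assume $M\neq G$; then $\delta>0$.

Let $A\in U'(F)$. By (3.3), each $v_L^Q(g)$ is a polynomial of degree at most $r$ in the $\ell_{P,P'}([A,Y,g])$. So (4.4) and the argument for (4.7) show that each $J_L^Q(A+Y,f)$ converges absolutely.

The faces of the family $T(A)$ attached to the elements of $\mathcal P(L)$ are translates of each other. Arthur's product formula [Ar81, Corollary 6.5] and (3.4) therefore give

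$$\sum_Lr_M^L(A,Y)\,v_L^Q(g)=v_M^Q([A,Y,g]).$$

By (3.7), the sum in (1.1) equals

$$\int f(X_z)\,v_M^Q(z)\,d\mu_A(z).\tag{5.1}$$

It remains to show that (5.1) is continuous at $A=0$.

Apply (4.7) to the nonincreasing function $\min(\varphi,\varphi(R))$. Its integral against $\omega$ tends to $0$ as $R\to\infty$. So the contribution of $\|X_z\|>R$ to (5.1) tends to $0$, uniformly for $A$ near $0$. We may therefore assume that $f$ has compact support.

Write (5.1) in the coordinates (3.6). The measure $dV\,dY'\,dk$ does not depend on $A$, and the integrands are supported in a fixed set of finite measure. They converge as $A\to0$ whenever $Y'+V$ is regular, because $v_M^Q$ is continuous on $Z(F)$. By (4.4), they are bounded in $L^2$. Vitali's theorem shows that (5.1) tends to $J_M^Q(\mathfrak o,f)$. ∎

For inner forms of general linear groups, Definition 3.5 and Lu's definition both equal the limit (1.1). So they coincide, once the Haar measures are matched.
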